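\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\cE}{\mathscr E}
\newcommand{\cF}{\mathscr F}
\newcommand{\cZ}{\mathscr Z}
\newcommand{\saw}[1]{(\!(#1)\!)}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title[An exact formula for the inner product cone]{An exact formula for the inner product cone\\ and the error term in Manin's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the true size of the error term in Manin's conjecture for the threefold $x_0y_0+x_1y_1+x_2y_2=0$, with the height given by maximum norms. There is a secondary term of order $B^{3/4}$. The remainder is reduced to two classical divisor problems, and its order of magnitude in mean square is found. The height zeta function is meromorphic in the whole plane.
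\end{abstract}

\maketitle

\section{Introduction}

\noindent
This paper concerns the integral solutions of
\begin{equation}\label{cone}
x_0y_0+x_1y_1+x_2y_2=0,
\end{equation}
ordered by the maximum norms $|\bx|$ and $|\by|$ of $\bx=(x_0,x_1,x_2)$ and $\by=(y_0,y_1,y_2)$. Blomer and Br\"udern \cite{BB} studied two counting problems for this equation. We obtain the sharp error term in both.

The first problem is to count in a box. Let $M(X,Y)$ be the number of solutions with $|\bx|\le X$, $|\by|\le Y$ and all six coordinates non-zero, and put
$$
F(n)=\frac32n(11n-7)-3n(n+1)\sum_{j\le n}\frac1{j^2}+6\sum_{j\le n}\frac1j .
$$

\begin{thm}\label{thm1}
For $\frac32\le X\le Y$ one has
$$
M(X,Y)=4Y^2\sum_{q\le X}\frac{\varphi(q)}qF\Big(\Big[\frac Xq\Big]\Big)+O(X^2Y\log X).
$$
\end{thm}

In \cite[Theorem 1]{BB} this is proved with the error $O((XY)^{3/2}(\log X)\log Y)$. The new error term cannot be reduced, because for each large $X$ the function $Y\mapsto M(X,Y)$ has infinitely many jumps of size $\gg X^2Y\log X$.

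Our main concern is the second problem. The equation \eqref{cone} defines a threefold $\mathscr V\subset\mathbb P^2\times\mathbb P^2$. A rational point on $\mathscr V$, represented by primitive $\bx,\by\in\ZZ^3$, has anticanonical height $|\bx|^2|\by|^2$. Let $N(B)$ count the rational points of height at most $B$. Following work of Spencer \cite{S} on the leading term, it was shown in \cite[Theorem 2]{BB} that
\begin{equation}\label{old}
N(B)=C_1B\log B+C_2B+O(B^{7/8}(\log B)^2),\qquad C_1=\frac{33-6\zeta(2)}{2\zeta(2)\zeta(3)},
\end{equation}
with an unspecified number $C_2$. Bettin \cite{Be} treats bilinear equations in any number of variables, with a smaller saving. We know of no improvement on \eqref{old}.

It turns out that $N(B)$ is governed by the error terms
\begin{align*}
\Delta(u)&=\sum_{ab\le u}1-u(\log u+2\gamma-1),\\
\Delta^*(u)&=\sum_{abc^2\le u}1-u\big(\zeta(2)(\log u+2\gamma-1)+2\zeta'(2)\big)-\zeta(\tfrac12)^2u^{1/2}
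\end{align*}
of two classical divisor problems. Here $\gamma$ is Euler's constant. Statements involving $\eps$ are asserted for all small $\eps>0$.

\begin{thm}\label{thm2}
Let
$$
C_2=\Big(4\gamma-1-4\frac{\zeta'(3)}{\zeta(3)}\Big)C_1+\frac{18}{\zeta(2)}-\frac{12}{\zeta(3)},\qquad
C_3=\frac{14\,\zeta(1/2)^2}{\zeta(2)\zeta(3/2)^2},
$$
and define $E(B)$ by
$$
N(B)=C_1B\log B+C_2B+C_3B^{3/4}+E(B).
$$
Then $E(B)\ll B^{89/131+\eps}$. More precisely, if $\frac14\le\theta<\frac12$ and $\Delta(u)\ll u^{\theta+\eps}$, then
$$
E(B)\ll B^{(1+\theta)/2+\eps}\quad\text{if and only if}\quad \Delta^*(u)\ll u^{\theta+\eps}.
$$
\end{thm}

Since $89/131=0.679\ldots$ and $C_3>0$, the error in \eqref{old} has exact order $B^{3/4}$. The hypothesis on $\Delta$ holds for all $\theta\ge\frac13$, by Vorono\"\i's theorem \cite[Theorem 12.2]{T}. The numerical exponent results from the estimate
\begin{equation}\label{wu}
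\Delta^*(u)\ll u^{47/131+\eps}
\end{equation}
of Wu \cite{W}. Any refinement of \eqref{wu} can be used instead; see Liu \cite{L} for later work. One expects $\theta=\frac14$ to be admissible in both divisor problems, and this would give $E(B)\ll B^{5/8+\eps}$. We do not prove this pointwise bound, but in mean square we have an unconditional result that is sharp up to a constant factor.

\begin{thm}\label{thm3}
For large $X$ one has
$$
\int_1^X\Big(\frac{E(B)}{B^{5/8}}\Big)^2\frac{\mathrm dB}B\asymp(\log X)^2 .
$$
In particular, $E(B)=\Omega(B^{5/8}(\log B)^{1/2})$.
\end{thm}

Next, consider the height zeta function $\cZ(s)=\sum(|\bx||\by|)^{-2s}$, the sum being over the rational points of $\mathscr V$. It was continued to $\Re s>\frac78$ in \cite{BB}.

\begin{thm}\label{thm4}
The function $\cZ(s)$ extends meromorphically to $\mathbb C$. Its poles in $\Re s\ge\frac12$ are a double pole at $s=1$ and a simple pole at $s=\frac34$.
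\end{thm}

For euclidean norms the height zeta function is an Eisenstein series, as in the work of Franke, Manin and Tschinkel \cite{FMT}. It is pointed out in \cite{BB} that this series has a pole at $\frac34$, and that convergence problems arise if one tries to treat the maximum norm in the same way.

We use neither automorphic forms nor the circle method. Instead, we show that the number $r(m,n)$ of solutions $\bx,\by\in\ZZ^3$ of \eqref{cone} with $|\bx|=m$, $|\by|=n$ can be computed exactly. Let $w(t)$ be $1$, $\frac12$ or $0$ according as $|t|<1$, $|t|=1$ or $|t|>1$, write $(i;j)$ for the greatest common divisor, and let
$$
V(u,v)=\sum_{\substack{(i,j)\in\ZZ^2\\(i;j)=1}}w(i/u)w(j/v).
$$

\begin{thm}\label{thm5}
For all natural numbers $m,n$ one has
$$
r(m,n)=168\,mn\sum_{q\mid(m;n)}\frac{\varphi(q)}q+24\sum_{k\mid mn}k\Big(V\Big(\frac mk,\frac nk\Big)-2\Big).
$$
\end{thm}

For example, $r(1,n)=192n$, $r(2,2)=1104$ and $r(2,3)=1152$. One step in the proof is to count solutions of $x_1y_1+x_2y_2=mn$ with $|x_i|\le m$, $|y_i|\le n$. For $m=n$, Chapman and Mudgal \cite{CM} observed that complete residue systems occur in this problem, and obtained an asymptotic formula with square root cancellation. We count these solutions exactly, as bases of lattices of index $mn$. Bacher \cite{Ba} uses sublattices in a similar spirit for a different counting problem.

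Theorem \ref{thm5} is proved in Section 2, and Theorems \ref{thm1} and \ref{thm4} are deduced in Sections 3 and 4. The other two theorems occupy Sections 5 to 8. We write $s=\sigma+it$, $e(t)=e^{2\pi it}$ and $\psi(t)=t-[t]-\frac12$. The symbol $\saw t$ means $\psi(t)$ for $t\notin\ZZ$ and $0$ for $t\in\ZZ$. For $u>0$ we put
\begin{equation}\label{bracket}
\langle u\rangle=\sum_{j\ge1}w(j/u)=u-\tfrac12-\saw u .
\end{equation}

\section{An exact formula}

Fix $m$ and $n$. There are two essentially different ways to choose a face of the cube $|\bx|\le m$ and a face of the cube $|\by|\le n$. They give rise to the sums
\begin{align*}
P&=\sum_{x_1y_1+x_2y_2=mn}w(x_1/m)w(x_2/m)w(y_1/n)w(y_2/n),\\
Q&=\sum_{my_0+nx_1+x_2y_2=0}w(x_1/m)w(x_2/m)w(y_0/n)w(y_2/n).
\end{align*}

\begin{lem}\label{faces}
One has $r(m,n)=12P+24Q+12(m+n)$.
\end{lem}

\begin{proof}
Let $w_i=w(x_i/m)$, and let $\delta_i$ be the indicator of $|x_i|=m$. The indicator of $|\bx|=m$ is
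$$
\prod_{i}(w_i+\tfrac12\delta_i)-\prod_i(w_i-\tfrac12\delta_i)
=\delta_0w_1w_2+w_0\delta_1w_2+w_0w_1\delta_2+\tfrac14\delta_0\delta_1\delta_2 .
$$
We call these three face terms and a vertex term. Multiply by the corresponding expression for $\by$ and sum over the solutions of \eqref{cone}. Two face terms contribute $4P$ if they have the same index, and $4Q$ otherwise. The product of the vertex terms contributes nothing, as $\pm1\pm1\pm1\ne0$. Each of the eight vertices $\bx$ is orthogonal to $6n$ vectors with $|\by|=n$. Thus the vertex term for $\bx$ contributes $12n$, and similarly that for $\by$ contributes $12m$.
\end{proof}

\begin{lem}\label{lemQ}
One has
$$
Q=7mn\sum_{q\mid(m;n)}\frac{\varphi(q)}q-m-n+\frac12 .
$$
\end{lem}

\begin{proof}
Let $g=(m;n)$ and $\rho(k)=\sum_{nx+my=k}w(x/m)w(y/n)$, so that
$$
Q=\sum_{x,y}w(x/m)w(y/n)\rho(|xy|).
$$
Clearly $\rho(0)=2g-\frac12$, and $\rho(k)=0$ for $g\nmid k$. If $g\mid k$, choose integers $x',y'$ with $nx'+my'=k$ and put $\rho_1(k)=\saw{gx'/m}$, $\rho_2(k)=\saw{gy'/n}$. For $g\nmid k$ put $\rho_1(k)=\rho_2(k)=0$. These are well defined odd functions on $\ZZ$, with periods $m$ and $n$ respectively.

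Suppose that $g\mid k$ and $0<k\le mn$. The solutions of $nx+my=k$ are $x=x'+jm/g$, $y=y'-jn/g$ with $j\in\ZZ$. The conditions $x\le m$, $y\le n$ imply $x>-m$, $y>-n$. Hence $\rho(k)$ counts the integers in $[gy'/n-g,\,g-gx'/m]$, with weight $\frac12$ at the end points, and so
$$
\rho(k)=g\Big(2-\frac k{mn}\Big)+\rho_1(k)+\rho_2(k).
$$
By oddness and periodicity, $\sum_{x=1}^mw(x/m)\rho_1(xy)=0$ for each $y$, and likewise for $\rho_2$. The pairs with $xy=0$ have total weight $2m+2n-1$. It follows that
$$
Q=g\sum_{g\mid xy}w(x/m)w(y/n)\Big(2-\frac{|xy|}{mn}\Big)-m-n+\frac12 .
$$
If $f$ is an even function on $\ZZ$ with period $g$ and mean value $\bar f$, then
$$
\sum_xw(x/m)f(x)=2m\bar f,\qquad\sum_xw(x/m)\frac{|x|}mf(x)=m\bar f;
$$
for the second identity, pair $x$ with $m-x$. We apply this in both variables. The mean value of $g$ times the indicator of $g\mid xy$ is $g^{-1}\sum_{x=1}^g(x;g)=\sum_{q\mid g}\varphi(q)/q$, and the lemma follows.
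\end{proof}

The sum $P$ is evaluated by the geometry of numbers. Put $W(\bu)=w(u_1)w(u_2)$.

\begin{lem}\label{lattice}
Let $\mathsf L\subset\mathbb R^2$ be a lattice of determinant $1$. Let $\iota=1$ if $(1,0)$ or $(0,1)$ is a primitive vector of $\mathsf L$, and $\iota=0$ otherwise. Then
$$
\sum_{\substack{\bu,\bv\in\mathsf L\\ \det(\bu,\bv)=1}}W(\bu)W(\bv)=2\sum_{\substack{\bu\in\mathsf L\\ \bu\ \mathrm{primitive}}}W(\bu)-4+\iota .
$$
\end{lem}

\begin{proof}
If $\iota=1$, we may suppose that $\mathsf L$ has a basis $(1,0)$, $(a,1)$ with $0\le a<1$. Up to sign, the primitive vectors in $[-1,1]^2$ are $(1,0)$, $(a,1)$, $(a-1,1)$ if $a>0$, and $(1,0)$, $(0,1)$, $(\pm1,1)$ if $a=0$. In either case both sums equal $3$.

Now let $\iota=0$. Then $\mathsf L$ has no basis $\bu,\bv$ with $|u_1|=|v_2|=1$ and $u_2v_1=0$. Two distinct primitive vectors in $[0,1]^2$ have non-zero determinant of modulus at most $1$, and would therefore form such a basis in some order. The same is true for $[-1,0]\times[0,1]$. So there are at most two primitive vectors in $[-1,1]^2$, up to sign.

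One of these lies in the open square. Otherwise, two applications of Minkowski's linear forms theorem would produce lattice vectors $(1,u_2)$ and $(v_1,1)$ with $|u_2|<1$, $|v_1|<1$. Their determinant $1-u_2v_1$ is an integer, so $u_2v_1=0$, which was excluded.

Thus there is a primitive $\bu$ with $W(\bu)=1$. If $\pm\bu$ are the only primitive vectors in $[-1,1]^2$, both sides of the identity vanish. If there is another pair $\pm\bv$, then $0<|\det(\bu,\bv)|<2$, and both sides equal $4W(\bv)$.
\end{proof}

In the sum $P$, the vectors $(x_1,y_2)$ and $(-x_2,y_1)$ form a positively oriented basis of a sublattice of $\ZZ^2$ of index $mn$. We divide the two coordinates by $m$ and $n$, apply Lemma \ref{lattice}, and sum over the sublattices. Each sublattice has exactly one basis $(k,0)$, $(j,mn/k)$ with $k\mid mn$ and $0\le j<k$. Hence there are $\sum_{k\mid mn}k$ of them. The vector $(k,0)$ is primitive in exactly $k$ of these if $k\mid mn$, and in none otherwise. By the action of $\mathrm{SL}_2(\ZZ)$, the same holds for any vector whose coordinates have greatest common divisor $k$. In particular, $\iota=1$ occurs $m+n-1$ times, because only $m\ZZ\times n\ZZ$ contains both $(m,0)$ and $(0,n)$. We obtain
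$$
P=2\sum_{k\mid mn}k\big(V(m/k,n/k)-2\big)+m+n-1,
$$
and Theorem \ref{thm5} follows from Lemmas \ref{faces} and \ref{lemQ}.

\medskip

For later use, define $r^\sharp(m,n)=\sum_{l\mid(m;n)}l\,r(m/l,n/l)$. With $\tau$ the divisor function,
\begin{equation}\label{sharp}
r^\sharp(m,n)=168\,mn\,\tau((m;n))+24\sum_{ab=m}\sum_{cd=n}ac\big(V(b/c,d/a)-2\big).
\end{equation}
Indeed, the first term results from $\sum_{q\mid h}\varphi(q)=h$. For the second, the triples $(m,n,k)$ with $k\mid mn$ are uniquely of the form $(ab,cd,ac)$ with $(b;c)=1$, and the substitution $(b,c)\mapsto(lb,lc)$ removes the coprimality condition.

\section{Solutions in a box}

Let $1\le X\le Y$. In this section, a quantity is called \emph{regular} if it has the form $\varkappa(X)Y^2+O(X^2Y\log2X)$ with some $\varkappa(X)$ independent of $Y$. We show that $M(X,Y)$ is regular. Theorem \ref{thm1} then follows, because $\varkappa(X)$ is identified by letting $Y\to\infty$ in the result of \cite{BB} quoted after that theorem.

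We first sum \eqref{sharp} over $m\le X$, $n\le Y$, using $\sum_{n\le y}n=\frac12y^2+O(y)$. The first term yields $168\sum_{q\le X}q^2\sum_{m\le X/q}m\sum_{n\le Y/q}n$, which is regular. By M\"obius inversion,
$$
V(u,v)=2w(1/u)+2w(1/v)+4\sum_q\mu(q)\langle u/q\rangle\langle v/q\rangle
$$
and $\sum_q\mu(q)\langle u/q\rangle=w(1/u)$. Hence \eqref{bracket} gives
$$
V(u,v)-2=-2w(v)+4v\sum_q\frac{\mu(q)}q\langle u/q\rangle-4\sum_q\mu(q)\langle u/q\rangle\saw{v/q}.
$$
We insert these three terms in \eqref{sharp}. In the first we have $d\le a$, and sum over $c\le Y/d$. In the second we have $cq\le b$, and sum over $d\le Y/c$. Both contributions are regular, the errors being
$$
\ll\sum_{ab\le X}\Big(\sum_{d\le a}\frac{aY}d+\sum_{cq\le b}\frac{bY}{cq^2}\Big)\ll X^2Y\log2X .
$$
For the third term, let $\psi_1(y)=\int_0^y\psi(u)\dd u$. By periodicity,
$\sum_{d\le y}\saw{d/h}=h\psi_1(y/h)+O(1)$ uniformly for $h\in\mathbb N$. Apart from a constant factor, the contribution is therefore
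$$
\sum_{ab\le X}a^2\sum_{cq\le b}\mu(q)\,cq\Big\langle\frac b{cq}\Big\rangle\psi_1\Big(\frac Y{acq}\Big)+O\Big(\sum_{ab\le X}\sum_{cq\le b}\frac{ab}q\Big).
$$
In the first sum, the terms with a given value of $cq>1$ cancel. The whole expression is thus $\ll\sum_{ab\le X}(a^2b+ab^2)\ll X^3$. Since $r(m,n)=\sum_{l\mid(m;n)}\mu(l)l\,r^\sharp(m/l,n/l)$, we conclude that $\sum_{m\le X}\sum_{n\le Y}r(m,n)$ is regular.

It remains to remove solutions with a zero coordinate. There are $O(X^2)$ vectors $\bx\neq\mathbf 0$ with a zero coordinate. For each, the number of $\by$ is $4Y^2/h+O(Y)$, where $h=|\bx|/(x_0;x_1;x_2)$. This contribution is regular. The solutions with $x_0x_1x_2\ne0$ and $y_0y_1y_2=0$ number
$$
\ll XY\sum_{x_1\le x_2\le X}\frac{(x_1;x_2)}{x_2}\ll X^2Y\log2X.
$$
This proves Theorem \ref{thm1}.

To verify the comment on jumps, let $X$ be large and let $Y$ be divisible by all natural numbers up to $X$. By Lemmas \ref{faces} and \ref{lemQ},
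$$
\sum_{m\le X}r(m,Y)\gg Y\sum_{m\le X}m\sum_{q\mid m}\frac{\varphi(q)}q\gg X^2Y\log X.
$$
Only $O(X^2Y)$ of these solutions have a zero coordinate. Indeed, each $\bx$ is orthogonal to $O(Y)$ vectors with $|\by|=Y$, and if $x_0x_1x_2\ne0$ then only $O(1)$ of them have a zero coordinate.

\section{The height zeta function}

Put $\cF(s)=\zeta(s)^2\zeta(2s-1)\cZ(s/2)$. A rational point has four primitive representatives, so that $4\cF(s)=\sum r^\sharp(m,n)(mn)^{-s}$ for $\sigma>2$. In this half-plane, define
$$
H_j(s)=\sum_{b,c\ge1}\frac{c\,w(jc/b)}{(bc)^s},\qquad
\tilde H_q(s)=\sum_{j\ge1}H_{qj}(s)=\sum_{b,c\ge1}\frac{c\,\langle b/(qc)\rangle}{(bc)^s}.
$$
Note that $H_0(s)=\zeta(s)\zeta(s-1)$. When the definition of $V$ is inserted in \eqref{sharp}, the variables $b,c$ separate from $a,d$. The pairs $(i,j)$ with $ij=0$ give $4H_0H_1$, and for the others we remove the condition $(i;j)=1$ by M\"obius inversion. This yields
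\begin{equation}\label{F1}
\cF=42\zeta(s-1)^2\zeta(2s-2)-12H_0^2+24H_0H_1+24\sum_q\mu(q)\tilde H_q^2 .
\end{equation}

For $h\in\mathbb N$, Euler's summation formula gives
$$
\eta_h(s):=\sum_{b\ge1}\frac{w(h/b)}{b^s}-\frac{h^{1-s}}{s-1}=-s\int_h^\infty\frac{\psi(u)}{u^{s+1}}\dd u.
$$
By partial integration this is $O(|s|^2h^{-\sigma-1})$ for $\sigma\ge\frac12$. The functions
$$
L_j(s)=\sum_{c\ge1}c^{1-s}\eta_{jc}(s),\qquad\tilde L_q(s)=\sum_{j\ge1}L_{qj}(s)
$$
are therefore holomorphic in $\sigma>\frac12$, and
\begin{equation}\label{Lbound}
|L_q(s)|+|\tilde L_q(s)|\ll|s|^2q^{-\sigma-1}\qquad(\sigma\ge\tfrac12+\eps).
\end{equation}
With $\Lambda(s)=\zeta(s-1)\zeta(2s-2)/(s-1)$ we have
\begin{equation}\label{HL}
H_1=\frac{\zeta(2s-2)}{s-1}+L_1,\qquad\tilde H_q=q^{1-s}\Lambda+\tilde L_q .
\end{equation}

\begin{lem}\label{closed}
One has
$$
\cF=\Big(66-24\Big(\frac{s-2}{s-1}\Big)^2\Big)\zeta(s-1)^2\zeta(2s-2)-12H_0^2+24H_0L_1+24\sum_q\mu(q)\tilde L_q^2 .
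$$
\end{lem}

\begin{proof}
Let $\sigma>2$. On collecting terms with the same value of $qc$ we find that
\begin{equation}\label{collapse}
\begin{split}
\sum_q\mu(q)q^{1-s}\tilde L_q&=\sum_{q,c,j}\mu(q)(qc)^{1-s}\eta_{qcj}\\
&=\sum_j\eta_j=\zeta(s-1)-\frac{\zeta(s)}2-\frac{\zeta(s-1)}{s-1}.
\end{split}
\end{equation}
Moreover $\Lambda\sum_q\mu(q)q^{2-2s}=\zeta(s-1)/(s-1)$. Hence \eqref{HL} gives
$$
\sum_q\mu(q)\tilde H_q^2=\Lambda\Big(\frac{2s-3}{s-1}\zeta(s-1)-\zeta(s)\Big)+\sum_q\mu(q)\tilde L_q^2
$$
and $H_0H_1=\zeta(s)\Lambda+H_0L_1$. Insert this in \eqref{F1}, and use $2s-3=(s-1)^2-(s-2)^2$.
\end{proof}

By Lemma \ref{closed} and \eqref{Lbound}, the function $\cF$ is meromorphic in $\sigma>\frac12$. It has a simple pole at $\frac32$ with residue $21\zeta(\frac12)^2$, poles of order at most two at $1$ and $2$, and no others. Near $s=2$, the function $\cZ(s/2)$ differs by a holomorphic function from
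$$
\frac{\zeta(s-1)^2}{\zeta(2s-1)}\Big(66\frac{\zeta(2s-2)}{\zeta(s)^2}-12\Big)+\frac{24\zeta(s-1)L_1(s)}{\zeta(s)\zeta(2s-1)}.
$$
The derivative of $\zeta(2s-2)/\zeta(s)^2$ vanishes at $2$. Euler's identity $\sum_{b>c}b^{-2}c^{-1}=\zeta(3)$ shows that $L_1(2)=\frac32\zeta(3)-\zeta(2)$. Since $\zeta(s-1)=(s-2)^{-1}+\gamma+\dots$, we obtain
\begin{equation}\label{residues}
\Res_{s=2}\cZ\Big(\frac s2\Big)\frac{B^{s/2}}s=C_1B\log B+C_2B,\qquad
\Res_{s=3/2}\cZ\Big(\frac s2\Big)\frac{B^{s/2}}s=C_3B^{3/4}.
\end{equation}
The product $\zeta(s)^2\zeta(2s-1)$ has no zeros in $\sigma\ge1$ and a triple pole at $1$. The assertion on poles in Theorem \ref{thm4} follows.

For the continuation to $\mathbb C$, fix an integer $\nu\ge2$ and let $\sigma>\frac32-\nu$. The Euler--Maclaurin formula supplies polynomials $p_k$ with
$$
\eta_h(s)=\sum_{1\le k<\nu}p_k(s)h^{1-s-2k}+O(h^{1-\sigma-2\nu}).
$$
The remainder is holomorphic and the bound is locally uniform in $s$. In the same sense,
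$$
\tilde L_q(s)=\sum_{1\le k<\nu}p_k(s)\zeta(2s+2k-2)\zeta(s+2k-1)q^{1-s-2k}+O(q^{1-\sigma-2\nu}),
$$
and $L_1$ is continued in the same way. Now square this expansion, multiply by $\mu(q)$ and sum. For a product of two explicit terms, the sum over $q$ is $1/\zeta(2s+2k+2k'-2)$. For the other products, it is dominated by $\sum q^{-2\sigma-2\nu}$ and converges locally uniformly. So $\cF$ is meromorphic in $\sigma>\frac32-\nu$, and Theorem \ref{thm4} is proved.

\section{A mean value estimate}

We require some standard facts, for which see \cite[Chapters IV, V and VII]{T}. For $0\le\sigma\le1$ and $|t|\ge2$ one has
\begin{equation}\label{convex}
|\zeta(s)|\asymp|t|^{1/2-\sigma}|\zeta(1-\sigma+it)|,\qquad\zeta(s)\ll|t|^{(1-\sigma)/2+\eps}.
\end{equation}
Further, locally uniformly in $\frac12<\sigma<1$ and in $\frac7{10}<\sigma<1$ respectively,
\begin{equation}\label{moments}
\int_{-T}^T|\zeta(\sigma+it)|^4\dd t\ll T,\qquad\int_{-T}^T|\zeta(\sigma+it)|^8\dd t\ll T.
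\end{equation}
We also use the mean value theorem of Montgomery and Vaughan \cite{MV} in the form
\begin{equation}\label{mv}
\int_{-T}^T\Big|\sum_na_nn^{-it}\Big|^2\dd t\ll\sum_n(T+n)|a_n|^2 .
\end{equation}

We now isolate the part of $\cF$ that produces the largest oscillations. Put $g_q(u)=\langle u/q\rangle-u/q$ and
$$
I_q=\tilde H_q-\frac{H_0}q=\sum_{b,c}\frac{c\,g_q(b/c)}{(bc)^s},\qquad
G=H_1+2\sum_q\frac{\mu(q)}qI_q,\qquad G^*=\sum_q\mu(q)I_q^2 .
$$
With $\kappa=24/\zeta(2)-12>0$, the identity \eqref{F1} becomes
\begin{equation}\label{split}
\cF=\cF_0+24\zeta(s)\zeta(s-1)G+24G^*,\qquad\cF_0=\zeta(s-1)^2\big(42\zeta(2s-2)+\kappa\zeta(s)^2\big).
\end{equation}

\begin{lem}\label{mean}
The $k$-th Dirichlet coefficients of $G$ and $G^*$ are $O(k^{1/2+\eps})$. Both functions are holomorphic in $\sigma>1$ apart from at most a simple pole at $\frac32$, and have polynomial growth in $\sigma\ge1+\eps$. For fixed $1<\sigma<\frac43$ and $T\ge2$,
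$$
\int_{-T}^T\big(|G(s)|^2+|G^*(s)|\big)\dd t\ll T(\log T)^2 .
$$
\end{lem}

\begin{proof}
We have $c|g_q(b/c)|\le\min(b/q,c)\le(bc/q)^{1/2+\eps}$ and $c\,w(c/b)\le(bc)^{1/2}$. This proves the first claim, and shows that there are no poles in $\sigma>\frac32$. Let
$$
J_q=I_q-q^{1-s}\Lambda=\tilde L_q-H_0/q.
$$
By \eqref{collapse} we have $\sum\mu(q)q^{1-s}J_q=-\frac12\zeta(s)-\zeta(s-1)/(s-1)$, and hence
\begin{equation}\label{GJ}
\begin{split}
G&=H_1+\frac{2\Lambda}{\zeta(s)}+2\sum_q\frac{\mu(q)}qJ_q,\\
G^*&=\sum_q\mu(q)J_q^2-\Lambda\Big(\zeta(s)+\frac{\zeta(s-1)}{s-1}\Big).
\end{split}
\end{equation}
By \eqref{Lbound}, $J_q\ll|s|^2/q$ for $\sigma\ge1+\eps$, $|s-2|\ge\eps$. The second claim follows.

For the mean value we separate $b$ from $c$. Let $\omega(z)=(T/z)\sinh(z/T)$ and
$$
\chi(u)=\frac T2\int_{-1/T}^{1/T}w(e^y/u)\dd y=\frac1{2\pi i}\int_{(2)}\omega(z)u^z\frac{\mathrm dz}z .
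$$
For $h\in\mathbb N$, the function $f(u)=(w(h/u)-\chi(u/h))u^{-s}$ is supported in $|\log(u/h)|\le1/T$, and its integral is $(1-\omega(s-1))h^{1-s}/(s-1)$. When $|t|\le T$ and $\sigma$ is bounded, its total variation is $O(h^{-\sigma})$, and this bounds $\sum_bf(b)-\int f$. We take $h=qjc$, multiply by $c^{1-s}$ and sum over $c$ and $j$. With $\phi(z)=\zeta(z)q^{-z}\omega(z)/z$, we find for $\sigma>3$ that
$$
\tilde H_q(s)=\frac1{2\pi i}\int_{(2)}\zeta(s-z)\zeta(s-1+z)\phi(z)\dd z+(1-\omega(s-1))q^{1-s}\Lambda(s)+R_q(s).
$$
Here $R_q$ is holomorphic in $\sigma>1$, and $R_q(s)\ll q^{-\sigma}$ for fixed $\sigma>1$ and $|t|\le T$.

Fix $\frac12<\xi<\frac23$. We move the contour to $\Re z=\xi$, passing the pole at $z=1$ with residue $\omega(1)H_0(s)/q$. Then we continue analytically in $s$ to the line $\sigma=2\xi$. The integrals converge absolutely by \eqref{convex}, and the poles at $z=s-1$ and $z=2-s$ cross the contour. They contribute $\zeta(2s-2)\phi(s-1)=\omega(s-1)q^{1-s}\Lambda(s)$ and $\zeta(2s-2)\phi(2-s)$. Thus, for $\sigma=2\xi$,
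\begin{align*}
J_q(s)={}&\frac1{2\pi i}\int_{(\xi)}\zeta(s-z)\zeta(s-1+z)\phi(z)\dd z\\
&+\zeta(2s-2)\phi(2-s)+(\omega(1)-1)H_0(s)/q+R_q(s).
\end{align*}
For $|t|\le T$ the second line is $O(q^{-\xi})$, by \eqref{convex} and $\omega(1)=1+O(T^{-2})$. In the integral, all three zeta factors have arguments with real part in $(\frac12,1)$. By the inequalities of Minkowski and Cauchy and by \eqref{moments}, its norm in $L^2[-T,T]$ is
$$
\ll q^{-\xi}\int_{-\infty}^\infty(T+|y|)^{1/2}\,\frac{|\zeta(\xi+iy)|}{1+|y|}\,\frac T{T+|y|}\dd y\ll q^{-\xi}T^{1/2}\log T .
$$
Hence $\int_{-T}^T|J_q|^2\dd t\ll q^{-\sigma}T(\log T)^2$. The same argument, with $h=c$ and $\phi(z)=\omega(z)/z$ and no pole at $z=1$, bounds the mean square of $L_1$ by $O(T(\log T)^2)$. Finally, $\Lambda(s)$, $\zeta(2s-2)/(s-1)$ and $\zeta(s-1)/(s-1)$ are bounded on our line, by \eqref{convex}. The lemma now follows from \eqref{HL} and \eqref{GJ}.
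\end{proof}

\section{The hyperbola method}

Suppose that $\Phi(s)=\sum a_nn^{-s}$ is holomorphic in $\sigma>1$, apart from possible poles at $2$ and $\frac32$, the latter being at most simple. For $Z>0$ put
$$
\cE(\Phi;Z)=\sum_{n\le Z}a_n-\Big(\Res_{s=2}+\Res_{s=3/2}\Big)\Phi(s)\frac{Z^s}s .
$$
If $\Psi(s)=\sum b_ll^{-s}$ converges absolutely in $\sigma>1$, then $\cE(\Phi\Psi;Z)=\sum_lb_l\,\cE(\Phi;Z/l)$. As $\cE(\Phi;Z)\ll Z^{3/2}$ for $Z\le1$, it follows for $1<\lambda\le\frac32$ that
\begin{equation}\label{inherit}
\cE(\Phi;Z)\ll Z^\lambda\quad\text{implies}\quad\cE(\Phi\Psi;Z)\ll Z^\lambda .
\end{equation}
In this section we estimate $\cE(\cF-\cF_0;Z)$. Write $G(s)=\sum\alpha(k)k^{-s}$.

\begin{lem}\label{sawtooth}
If $Z$ is large and $K\asymp Z^{5/9}$, then
$$
\sum_{k\le K}\frac{\alpha(k)}k\psi\Big(\frac Zk\Big)\ll Z^{2/9+\eps}.
$$
\end{lem}

\begin{proof}
Let $y>0$, $U\ge1$, $\beta\in\mathbb R$, and let $b$ run over a subinterval of $[U,2U]$. For integers $h\ne0$, the third derivative test \cite[Theorem 5.11]{T} gives
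$$
\frac1U\sum_be(\beta b+hy/b)\ll\Big(\frac{|h|y}{U^4}\Big)^{1/6}+\Big(\frac U{|h|y}\Big)^{1/6}.
$$
By Vaaler's theorem \cite[Theorem A.6]{GK}, for $H\in\mathbb N$ there are $a_h\ll1/|h|$ and $a'_h\ll1/H$ such that $|\psi(u)-\sum_{1\le|h|\le H}a_he(hu)|\le\sum_{|h|\le H}a_h'e(hu)$ for all $u$. Choosing $H\asymp(U^4/y)^{1/7}$, we infer that
$$
\frac1U\sum_be(\beta b)\psi(y/b)\ll(y/U^4)^{1/7}+(U/y)^{1/6};
$$
for $y>U^4$ this is trivial. By partial summation and dyadic dissection,
\begin{equation}\label{vdc}
\begin{split}
\sum_{c\le\sqrt K}\sup_\beta\Big|\sum_{c<b\le K/c}\frac{e(\beta b)}b\psi\Big(\frac Z{bc}\Big)\Big|
&\ll\sum_{c\le\sqrt K}\Big(\Big(\frac Z{c^5}\Big)^{1/7}+\Big(\frac KZ\Big)^{1/6}\Big)\\
&\ll(ZK)^{1/7}+K^{2/3}Z^{-1/6}\ll Z^{2/9}.
\end{split}
\end{equation}

Put $g_0(u)=w(1/u)$. The sum in the lemma is $S_0+2\sum_{q\ge1}\mu(q)S_q/q$, where
$$
S_q=\sum_{bc\le K}\frac{g_q(b/c)}b\psi\Big(\frac Z{bc}\Big).
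$$
For $q>K$ we have $g_q(b/c)/b=-1/(qc)$ and $S_q\ll K/q$, so that these $q$ contribute $O(1)$. Let $0\le q\le K$. The terms with $b=c$ give $O(\log Z)$. When $b<c$, the weight $g_q(b/c)/b$ is $0$ for $q=0$ and $-1/(qc)$ otherwise, and \eqref{vdc} applies with $b$ and $c$ interchanged. When $b>c$, we have $g_0(b/c)=1$, and $g_q(b/c)=-\frac12-\saw{b/(qc)}$ for $q\ge1$. The finite Fourier expansion of the latter is a linear combination of the $e(hb/(qc))$, with coefficients whose moduli have sum $O(\log Z)$. So \eqref{vdc} gives $S_q\ll Z^{2/9}\log Z$, and we sum over $q$.
\end{proof}

\begin{lem}\label{rest}
One has $\cE(\cF-\cF_0;Z)\ll Z^{11/9+\eps}$.
\end{lem}

\begin{proof}
By \eqref{split} and \eqref{inherit} it suffices to treat $G^*(s)$ and $\zeta(s-1)G(s)$. Their poles are simple, so at the cost of an error $O(Z)$ we may suppose that $Z$ is large and lies in $\frac12+\ZZ$.

Fix a smooth function $f\ge0$ supported in $[-1,1]$ with integral $1$, and let $\hat f(z)=\int f(y)e^{yz}\dd y$. If $S$ is the summatory function of the coefficients of $\Phi=G^*$, then Mellin inversion gives
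\begin{equation}\label{perron}
\int S(Ze^{y/Z^3})f(y)\dd y=\frac1{2\pi i}\int_{(3)}\Phi(s)\hat f(s/Z^3)Z^s\frac{\mathrm ds}s .
\end{equation}
The left hand side is $S(Z)$. In vertical strips $\hat f$ decays rapidly, and at the poles we have $\hat f(s/Z^3)=1+O(Z^{-3})$. We move the contour to $\sigma=1+\eps$, and Lemma \ref{mean} yields $\cE(G^*;Z)\ll Z^{1+2\eps}$.

For $\zeta(s-1)G(s)$ we must evaluate $\sum_{dk\le Z}d\alpha(k)$. Choose $D\in\frac12+\ZZ$ with $D\asymp Z^{4/9}$, and put
$$
\Theta(y)=\sum_{d\le\min(y,D)}d+\tfrac12\max(0,y^2-D^2),\qquad S(u)=\sum_k\alpha(k)\Theta(u/k).
$$
The difference $\sum_{d\le y}d-\Theta(y)$ vanishes for $y<D$, and equals $-y\psi(y)+\frac12\psi(y)^2$ for $y\ge D$. Lemma \ref{sawtooth} with $K=Z/D$ therefore shows that
\begin{equation}\label{hyp}
\sum_{dk\le Z}d\alpha(k)=S(Z)+O(Z^{11/9+\eps}).
\end{equation}
For this function $S$, the identity \eqref{perron} holds with $\Phi(s)=\zeta_D(s-1)G(s)$, where
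$$
\zeta_D(s)=\sum_{d\le D}d^{-s}+\frac{D^{1-s}}{s-1}=\zeta(s)+s\int_D^\infty\frac{\psi(u)}{u^{s+1}}\dd u\qquad(\sigma>0).
$$
On $|u-Z|<\frac12$ the function $S$ is Lipschitz with constant $O(Z)$, so the left hand side of \eqref{perron} is $S(Z)+O(1)$. For $|t|\le D$ one has $\zeta_D(\eps+it)=\zeta(\eps+it)+O(1)\ll D^{1/2}$, by \cite[Theorem 4.11]{T} and \eqref{convex}. For $|t|>D$ the term $D^{1-s}/(s-1)$ is bounded, and we use \eqref{mv}. Hence $\int_{-T}^T|\zeta_D(\eps+it)|^2\dd t\ll DT$ for all $T\ge2$. We move the contour as before, and Cauchy's inequality and Lemma \ref{mean} give
$$
S(Z)=\tfrac12G(2)Z^2+\tfrac23\zeta_D(\tfrac12)Z^{3/2}\Res_{s=3/2}G(s)+O(Z^{1+2\eps}D^{1/2}).
$$
Since $\zeta_D(\frac12)=\zeta(\frac12)+O(D^{-3/2})$, the lemma follows from \eqref{hyp}.
\end{proof}

\section{Proof of Theorem \ref{thm2}}

From now on, let $\Psi(s)=\zeta(s)^{-2}\zeta(2s-1)^{-1}$. By \eqref{residues},
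\begin{equation}\label{EE}
E(Z^2)=\cE(\cF\Psi;Z).
\end{equation}
Partial summation shows that
$$
\cE\big(\zeta(s-1)^2\zeta(2s-2);Z\big)=Z\Delta^*(Z)-\int_0^Z\Delta^*(u)\dd u,
$$
and a shift of contour, justified by \eqref{convex}, gives
$$
\int_0^Z\Delta^*(u)\dd u=\frac1{2\pi i}\int_{(1/5)}\zeta(s)^2\zeta(2s)\frac{Z^{s+1}}{s(s+1)}\dd s .
$$
On this line $\zeta(s)^2\zeta(2s)\ll|t|^{7/10}|\zeta(\frac45+it)^2\zeta(\frac35+2it)|$ for $|t|\ge2$. By \eqref{moments}, the integral converges absolutely and is $O(Z^{6/5})$. In the same way, $\cE(\zeta(s-1)^2;Z)=Z\Delta(Z)+O(Z^{6/5})$.

Now suppose that $\frac14\le\theta<\frac12$ and $\Delta(u)\ll u^{\theta+\eps}$. By \eqref{split}, \eqref{inherit} and Lemma \ref{rest},
$$
\cE(\cF;Z)=42Z\Delta^*(Z)+O(Z^{1+\theta+\eps}).
$$
Both $\Psi$ and $1/\Psi$ converge absolutely in $\sigma>1$. By \eqref{inherit} and \eqref{EE}, the bounds $E(Z^2)\ll Z^{1+\theta+\eps}$ and $\cE(\cF;Z)\ll Z^{1+\theta+\eps}$ therefore imply each other. This proves the equivalence in Theorem \ref{thm2}. The choice $\theta=47/131$ and \eqref{wu} complete the proof.

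\section{Proof of Theorem \ref{thm3}}

Let $0<\delta\le\frac1{100}$, put $\alpha=\frac34-\delta$ and $\beta=\frac12+2\delta$, and define
$$
A(z)=\zeta(\alpha+z)^2\big(42\zeta(\beta+2z)+\kappa\zeta(\tfrac54+\delta+z)^2\big).
$$
All implied constants in this section are independent of $\delta$. The lower bound in the next lemma uses a familiar device, in the style of Balasubramanian and Ramachandra.

\begin{lem}\label{Amean}
Let $T$ be large. Then $\int_T^{2T}|A(it)|^2\dd t\ll T\log T$. If also $T\le e^{1/\delta}$, then $\int_{T/2}^{3T}|A(it)|^2\dd t\gg T\log T$.
\end{lem}

\begin{proof}
For the upper bound, the term involving $\kappa$ is covered by \eqref{moments}. To $\zeta(\beta+2it)$ we apply the approximate functional equation \cite[Theorem 4.15]{T}, with sums of lengths $x$ and $t/(\pi x)$, and average over $\sqrt T\le x\le2\sqrt T$. For $T\le t\le2T$ this gives
$$
|\zeta(\beta+2it)|^2\ll1+\int_{\sqrt T/7}^{2\sqrt T}\Big(\Big|\sum_{c\le x}c^{-\beta-2it}\Big|^2+T^{1-2\beta}\Big|\sum_{c\le x}c^{\beta-1-2it}\Big|^2\Big)\frac{\mathrm dx}x .
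$$
So it suffices to show that
\begin{equation}\label{mixed}
\int_T^{2T}|\zeta(\alpha+it)|^4|p(t)|^2\dd t\ll T\log T
\end{equation}
whenever $p(t)=\sum_{c\le x}\gamma_cc^{-1/2-2it}$ with $|\gamma_c|\le1$ and $x\le2\sqrt T$. Put $U=(\log T)^{100}$ and write $p=p_1+p_2$, where $p_1$ comprises the terms with $c\le x/U$.

The solutions of $c_1c_2=c_3c_4$ have the form $(gh,g'h',gh',g'h)$. If all $c_i$ lie in $(x/U,x]$ and $g$ is given, then $h$, $h'$ and $g'$ are successively confined to intervals of type $(y,Uy]$. Hence \eqref{mv} shows that
$$
\int_T^{2T}|p_1|^4\dd t\ll T(\log T)^4,\qquad\int_T^{2T}|p_2|^4\dd t\ll T(\log T)(\log U)^3.
$$
By Cauchy's inequality and \eqref{moments}, the bound \eqref{mixed} holds for $p_2$. Next, for $T\le t\le2T$,
$$
\zeta(\alpha+it)^2=\sum_m\frac{\tau(m)e^{-m/U}}{m^{\alpha+it}}-\frac1{2\pi i}\int_{(-1/100)}\zeta(\alpha+it+z)^2\Gamma(z)U^z\dd z+O(T^{-1}).
$$
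By \eqref{moments}, the last two terms have fourth moment $O(T(\log T)^{-4})$ over $[T,2T]$, so their product with $p_1$ has second moment $O(T)$. To the product of the first term with $p_1$ we apply \eqref{mv}. For $c\le x/U$ we have $(T+mc^2)e^{-m/U}\ll T$, and so this second moment is
$$
\ll T\sum_{\substack{m_1c_1^2=m_2c_2^2\\c_1,c_2\le x}}(m_1m_2)^{-2/3}(c_1c_2)^{-1/2}\ll T\log T,
$$
as one sees on writing $c_1=cu$, $c_2=cv$, $m_1=mv^2$, $m_2=mu^2$. This proves \eqref{mixed}.

For the lower bound, note that $A(z)=\sum a_mm^{-z}$ for $\Re z\ge1$, with $a_{c^2}\ge42c^{-\beta}$. Let $T\le t_0\le2T$, and let $\mathrm d\nu=e^{-(t-t_0)^2/T}\mathrm dt$ on $|t-t_0|\le T/2$. For natural numbers $n\le T^{1/4}$,
$$
\int A(it)n^{it}\dd\nu=\sqrt{\pi T}\,a_n+O(T^{-1}).
$$
Indeed, we may move the integral of $A(z)n^ze^{(z-it_0)^2/T}$ to $\Re z=1$ and extend it to the whole line, with negligible error. Termwise integration then gives
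$\sqrt{\pi T}\sum_ma_m(n/m)^{it_0}\exp(-\frac14T\log^2(n/m))$, and the terms $m\ne n$ are negligible. For $p(t)=\sum_{c\le T^{1/8}}c^{-1/2+2it}$ and $T\le e^{1/\delta}$ it follows that
$$
\Big|\int A(it)p(t)\dd\nu\Big|\gg\sqrt T\log T,
$$
while termwise integration also gives $\int|p|^2\dd\nu\ll\sqrt T\log T$. By Cauchy's inequality, $\int|A(it)|^2\dd\nu\gg\sqrt T\log T$. Now integrate over $t_0$.
\end{proof}

Write $\cE(u)=\cE(\cF_0\Psi;u)$. By \eqref{EE}, \eqref{inherit} and Lemma \ref{rest} we have $E(u^2)=\cE(u)+O(u^{11/9+\eps})$. Since $\frac{11}9<\frac54$, it suffices to prove that
\begin{equation}\label{goal}
\int_1^Z\cE(u)^2u^{-7/2}\dd u\asymp(\log Z)^2 .
\end{equation}
Let $\sigma=\frac54+\delta$. By \eqref{convex} and a shift of contour,
$$
\int_0^Z\cE(u)\dd u=\frac1{2\pi i}\int_{(\sigma)}\cF_0(s)\Psi(s)\frac{Z^{s+1}}{s(s+1)}\dd s,
$$
and on this line $|\cF_0(s)\Psi(s)/s|^2\asymp|t|^{-1-4\delta}|A(it)|^2$ for $|t|\ge2$. By Lemma \ref{Amean}, the function $\cF_0(s)\Psi(s)/s$ is square integrable there. Its inverse Mellin transform has the same primitive as $\cE$, and so equals $\cE$ almost everywhere. Plancherel's theorem and Lemma \ref{Amean} now show, for small $\delta$, that
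$$
\mathscr I(\delta):=\int_0^\infty\cE(u)^2u^{-7/2-2\delta}\dd u=\frac1{2\pi}\int_{-\infty}^\infty\Big|\frac{\cF_0(s)\Psi(s)}s\Big|^2\dd t\asymp\delta^{-2}.
$$
The choice $\delta=1/\log Z$ gives the upper bound in \eqref{goal}. For the lower bound take $\delta=\lambda/\log Z$, with a large constant $\lambda$. The range $u>Z$ contributes at most $e^{-\lambda}\mathscr I(\delta/2)\le\frac12\mathscr I(\delta)$ to $\mathscr I(\delta)$, and the range $u<1$ contributes $O(1)$. This establishes \eqref{goal}, and Theorem \ref{thm3} follows.

\begin{thebibliography}{99}

\bibitem{Ba} R. Bacher, Euclid meets Popeye, \emph{C. R. Math. Acad. Sci. Paris} \textbf{361} (2023).

\bibitem{Be} S. Bettin, Linear correlations of the divisor function, arXiv:1701.06608.

\bibitem{BB} V. Blomer and J. Br\"udern, Rational points on the inner product cone via the hyperbola method, arXiv:1701.07278.

\bibitem{CM} J. Chapman and A. Mudgal, Counting solutions to the quadratic determinant equation, arXiv:2605.15434.

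\bibitem{FMT} J. Franke, Yu. I. Manin and Y. Tschinkel, Rational points of bounded height on Fano varieties, \emph{Invent. Math.} \textbf{95} (1989), 421--435.

\bibitem{GK} S. W. Graham and G. Kolesnik, \emph{Van der Corput's method of exponential sums}, Cambridge University Press, 1991.

\bibitem{L} H.-Q. Liu, On the average number of unitary factors of finite abelian groups, \emph{Funct. Approx. Comment. Math.} \textbf{43} (2010), 7--14.

\bibitem{MV} H. L. Montgomery and R. C. Vaughan, Hilbert's inequality, \emph{J. London Math. Soc.} (2) \textbf{8} (1974), 73--82.

\bibitem{S} C. V. Spencer, The Manin conjecture for $x_0y_0+\dots+x_sy_s=0$, \emph{J. Number Theory} \textbf{129} (2009), 1505--1521.

\bibitem{T} E. C. Titchmarsh, \emph{The theory of the Riemann zeta-function}, 2nd ed., revised by D. R. Heath-Brown, Oxford University Press, 1986.

\bibitem{W} J. Wu, On the average number of unitary factors of finite abelian groups, \emph{Acta Arith.} \textbf{84} (1998), 17--29.

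\end{thebibliography}

\end{document}
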